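\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Crk}{\dim C^r_k(\Delta)}
\newcommand{\fp}{{\mathfrak m}^{[p]}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Smooth spline spaces below degree $5r/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A15, Secondary 13A35, 13D40}
\keywords{spline, dimension formula, Frobenius}

\begin{abstract}
Schumaker's formula $P_\Delta(r,k)$ bounds from below the dimension of the space of $C^r$ splines of degree $k$ on a planar triangulation $\Delta$. It is exact for $k\ge 3r+1$, while Schenck--Stillman--Yuan show in \cite{ssy} that it can fail near $k=2.2r$. We prove that if it is exact for $C^1$ quadratics on $\Delta$, then it is exact for $k\ge(\frac94+o(1))r$. If no two interior edges are collinear, we prove exactness for $k\ge(\frac52-10^{-5}+o(1))r$. Neither bound holds for all triangulations, since the formula can fail in degree $\lfloor 5r/2\rfloor$.
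\end{abstract}
\maketitle

\section{Introduction}
Fix a triangulation $\Delta$ of a polygonal disk in $\R^2$, with $f_0$ interior vertices and $f_1$ interior edges. Write $C^r_k(\Delta)$ for the space of $C^r$ functions that are polynomials of degree at most $k$ on each triangle. Schumaker \cite{schu} proved that for $k\ge 2r$ its dimension is at least
\begin{equation}\label{P}
P_\Delta(r,k)=\binom{k+2}{2}+\binom{k-r+1}{2}f_1-\left(\binom{k+2}{2}-\binom{r+2}{2}\right)f_0+\sigma .
\end{equation}
Here $\sigma=\sum_v\sum_{j\ge1}\max\{r+1+j(1-n(v)),0\}$, and $n(v)$ counts the slopes at the interior vertex $v$. Equality was proved for $k\ge4r+1$ by Alfeld--Schumaker \cite{as}, for $k\ge 3r+2$ by Hong \cite{hong}, and recently for $k=3r+1$ by Wu--Deng \cite{wd}.

The conjecture of Schenck--Stiller \cite{ss} that $k\ge2r+1$ suffices is false. There are counterexamples for $r=2$ \cite{ys}, for $r=1$ \cite{wd1}, and geometry-dependent ones for every $r$ \cite{zdw}. Schenck--Stillman--Yuan \cite{ssy} showed that even the coefficient $2$ is wrong. To discuss this coefficient, define the {\em slope}
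\[
\mu(\Delta)=\inf\{c\ge 2 \mid \Crk=P_\Delta(r,k)\mbox{ for all }r\gg0\mbox{ and all }k\ge cr\}.
\]
The results above give $\mu(\Delta)\le3$. The main theorem of \cite{ssy} gives a triangulation with $\mu(\Delta)\ge2.2$, and that paper asks whether either bound can be moved. DiPasquale--Yuan \cite{dy} settle the dimension problem when there is a single totally interior edge. Our main result lowers the upper bound on two classes, each of which contains a dense open set of realizations of every combinatorial type.

\begin{thm}\label{main}
Let $\Delta$ be a triangulation of a polygonal disk.
\begin{enumerate}
\item[(a)] If $\dim C^1_2(\Delta)=P_\Delta(1,2)$, then $\mu(\Delta)\le\frac94$.
\item[(b)] If no line contains two interior edges of $\Delta$, then $\mu(\Delta)\le\frac52-10^{-5}$.
\end{enumerate}
\end{thm}

The hypothesis of (a) is a single rank computation. It allows collinear edges, and it holds generically by Billera's theorem \cite{b}. Part (b) assumes nothing about splines of low degree. Its constant is not optimized. What matters is that it is smaller than $\frac52$ and independent of $\Delta$, because Example~\ref{ex} has slope at least $\frac52$. Thus collinear edges strictly raise the worst case slope. We do not determine $\sup_\Delta\mu(\Delta)$, and how large $r$ must be depends on $\Delta$.

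Both parts are proved by reducing modulo a prime comparable to $r$ and then applying a Wronskian estimate.

\section{Algebraic preliminaries}
Let $R=\R[x_1,x_2,x_3]$ act on $S=\R[X_1,X_2,X_3]$ by differentiation. A vertex $v=(v_1,v_2)$ gives a linear form $V=v_1X_1+v_2X_2+X_3$, always denoted by the matching capital letter. For an edge $\tau=vw$, let $\ell_\tau\in R_1$ be an equation of its line, chosen the same for collinear edges. Put $I_\tau=\langle V,W\rangle\subseteq S$.

Let $J(v)=\langle \ell_\tau^{r+1}\mid v\in\tau\rangle$. Let $H^r$ be the cokernel of the boundary map $\bigoplus_\tau\langle\ell_\tau^{r+1}\rangle\to\bigoplus_vJ(v)$, where the sums run over interior edges and vertices. Schenck--Stillman \cite{ss1} show that
\[
\Crk=P_\Delta(r,k)+\dim H^r_k\qquad(k\ge2r).
\]
As in \cite{wd}, we work with the dual of $H^r_k$.

\begin{defn}
A {\em cocycle} of type $(r,k)$ is a family of forms $F_v\in S_k$, zero at the boundary vertices, with $F_v-F_w\in I_\tau^{k-r}$ for every edge $\tau=vw$. It is {\em trivial} if $F_v\in I_\tau^{k-r}$ whenever $v\in\tau$.
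\end{defn}

\begin{lem}\label{dual}
Let $k>r$. The dual of $H^r_k$ is the space of cocycles modulo trivial cocycles. If $H^r_k=0$, then $H^{r'}_{k'}=0$ for all $r'\le r$ and $k'\ge k$.
\end{lem}
\begin{proof}
The annihilator of $\langle\ell_\tau^{r+1}\rangle_k$ is $(I_\tau^{k-r})_k$. So the cocycles are the annihilator of the image of the boundary map, and the trivial ones are the annihilator of $\bigoplus J(v)_k$. Multiplying a nontrivial cocycle of type $(r-1,k-1)$ by a general linear form gives a nontrivial one of type $(r,k)$. Finally $H^r$ is generated in degree $r+1$, so $H^r_k=0$ implies $H^r_{k+1}=0$.
\end{proof}

Comparing monomials in a basis containing $V$ and $W$ shows that
\begin{equation}\label{both}
V^a\mid F_v,\quad W^a\mid F_w,\quad F_v-F_w\in\langle V,W\rangle^{m},\quad 2a\ge m
\quad\Longrightarrow\quad F_v,F_w\in \langle V,W\rangle^{m}.
\end{equation}

\begin{exm}\label{ex}
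This example is a special position of the complex used in \cite{ys,ssy}. Take the hexagon with vertices $o=(0,2)$, $(-2,0)$, $(-2,-2)$, $v_2=(0,0)$, $(2,-2)$, $(2,0)$. Join $v_1=(-1,0)$ to the four of these with abscissa $\le0$, and $v_3=(1,0)$ to the four with abscissa $\ge0$. Join $w=(0,1)$ to $o,v_1,v_2,v_3$. With $j=\lfloor r/2\rfloor$, assign to all three interior vertices the form
\[
F=O^r(V_1V_2V_3)^jV_2^{r-2j}\in S_{2r+j}.
\]
An edge from an interior vertex to the boundary lies on the horizontal axis or on a line $ov_i$. In each case $F\in I_\tau^{r+j}$. But $F\notin I_{wv_1}^{r+j}$ when $r\ge1$. Hence $H^r_{\lfloor5r/2\rfloor}\ne0$.
\end{exm}

\subsection*{Reduction modulo $p$}
Regard $F\in S$ as a function on $R_1$, and let $\ell^{[j]}F$ be the coefficient of $\lambda^j$ in $F(z+\lambda\ell)$. Over any field, a form of degree $k$ lies in $I_\tau^{k-r}$ exactly when it is killed by $\ell_\tau^{[j]}$ for all $j>r$.

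We will use finitely many real matrices that depend only on $\Delta$: the coordinates of the vertices, those of the $\ell_\tau$, the map $\varepsilon$ on quadratics in \S3, and the matrix of creases in \S4. Their entries and the inverses of their nonzero minors generate a finitely generated ring. For every large prime $p$ this ring maps to $\K=\overline{\mathbb F}_p$, and all submatrices keep their ranks.

The dimension of the space of cocycles cannot drop under this reduction. The dimension of the space of trivial cocycles is unchanged. Indeed, write $F_v=\sum V^jG_j$ with $G_j$ binary. Triviality says that $G_j$ is divisible by the $(k-r-j)$th powers of $n(v)$ distinct linear forms, for each $j<k-r$. Consequently {\em if all cocycles of type $(r,k)$ over $\K$ are trivial, then $H^r_k=0$.}

From now on $R$ and $S$ have coefficients in $\K$, unless stated otherwise. Let $\fp$ denote the ideal of either ring generated by the $p$th powers of the variables, and let $\bar R,\bar S$ be the quotients. Since $x_i^p$ acts as zero, $\bar R$ acts on $S$, and its action commutes with multiplication by $p$th powers. The map $g\mapsto g\cdot(X_1X_2X_3)^{p-1}$ is an isomorphism of $\bar R$-modules, which identifies
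\begin{equation}\label{iso}
\bar R_{j}\simeq\bar S_{3p-3-j}.
\end{equation}
The same holds in two variables, with $2p-2$ in place of $3p-3$.

\begin{defn}
A {\em system} is a finite set of pairwise nonproportional forms $\ell=\sum\ell_ix_i$, together with linear maps $M_\ell:A\to B$ of finite dimensional spaces such that $\sum\ell^pM_\ell=0$.
\end{defn}

In the operator $\sum\ell^{[p]}M_\ell$ the terms $x_i^{[p]}$ cancel. So it acts on $S\otimes A$ as the polynomial matrix
\[
\Xi=\sum_\ell M_\ell\sum_{|\nu|=p,\ \nu_i<p}\ \prod_i\frac{(\ell_ix_i)^{\nu_i}}{\nu_i!}.
\]
A {\em solution} of degree $d$ consists of $g\in R_d\otimes A$ and $h_i\in R_d\otimes B$ with $\Xi g=\sum x_i^ph_i$. When $d<p$ it is determined by $g$. Wilson's theorem gives $\partial_j\Xi=-\sum\ell_j\ell^{p-1}M_\ell$, where $\partial_j=\partial/\partial x_j$. Set
\[
\nabla_j\big(g,(h_i)\big)=\Big(\partial_jg,\ \big(\partial_jh_i+\sum_\ell\ell_i^p\,\ell_j\,\ell^{-1}M_\ell g\big)\Big),\qquad Q=\prod\ell .
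\]
Differentiating the equation shows that $Q\nabla_j$ carries solutions to solutions.

The next lemma is a characteristic $p$ version of the Wronskian zero estimates of transcendence theory \cite{shid}. The entries of $\Xi$ are built from truncated logarithms, whose differential equation plays a similar role in Heath-Brown's paper \cite{hb}.

\begin{lem}\label{W}
Consider a system in two variables, with $\ell_1\ell_2\ne0$ for each $\ell$, and with $\dim A=a$ and $B=\K^b$. Put $L=\K(x_1,x_2)$. Let $(g,h_1,h_2)$ be a solution of degree $d<p$ such that the coefficients of $g$ span $A$. We allow the $j$th entries of $h_1,h_2$ to have a denominator $q_j$ that is a power of some $\ell$. Assume that
\begin{itemize}
\item[$(*)$] there is no nonzero $\psi\in B^*$ such that all $\psi M_\ell=0$ and $\psi(h_1)$ is an $L^p$-linear combination of the entries of $g$.
\end{itemize}
Then iterating $Q\nabla_1$ and $Q\nabla_2$ yields $\rho\le a+b$ solutions of degree at most $d+C$, whose pairs $(g,h_1)$ are independent over $L$, with
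\[
\rho d+\sum\deg q_j\ge bp-C .
\]
The constant $C$ depends only on $a$, $b$ and the number of forms $\ell$.
\end{lem}
\begin{proof}
The $\nabla_j$ act on pairs $(g,h_1)$, and $Q\nabla_j$ preserves the condition on denominators. Let $\mathcal V\subseteq L\otimes(A\oplus B)$ be the span of all iterates of the given pair, and put $\rho=\dim\mathcal V$. The spans of the iterates of order at most $n$ increase strictly until they stabilize. So $\mathcal V$ has a basis of iterates of order less than $a+b$. Because $d<p$, the derivatives of $g$ span $L\otimes A$. Hence $\mathcal V_0=\mathcal V\cap(L\otimes B)$ has dimension $m=\rho-a$.

The space $\mathcal V_0$ is stable under $\partial_1$ and $\partial_2$, so its reduced echelon basis has entries in $L^p$. It is also graded. Hence it is the Frobenius pullback of a subbundle $\bigoplus_{i=1}^m\mathcal O(-e_i)$ of a trivial bundle on $\mathbb P^1$. Its primitive Pl\"ucker vector $\pi_0$ therefore has degree $p\sum e_i$. Moreover $\mathcal V_0\subseteq L\otimes B'$ for some $B'\subseteq B$ with $\dim B'\le\sum(e_i+1)$.

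Form the vector $\pi$ of those maximal minors of the basis of iterates that use all the columns of $g$. Then $\pi=\gamma\pi_0$ with $\gamma\in L^*$, and $q\gamma$ is a polynomial, where $q=\prod q_j$. Replacing $h_1$ by $h_2=(\Xi g-x_1^ph_1)/x_2^p$ multiplies $\pi$ by $(-x_1^p/x_2^p)^m$. The result again has denominator $q$, so $x_2^{pm}$ divides $q\gamma$. Taking degrees gives
\[
\rho d+C+\deg q\ge p\sum(e_i+1)\ge p\dim B'.
\]

It remains to see that $B'=B$. If $\psi$ kills $B'$, then $\psi(h_1)=c\cdot g$ throughout $\mathcal V$, for some row vector $c$ over $L$. Applying $\nabla_j$ to the elements of $\mathcal V$ with $g$ constant gives
\[
\partial_jc+\sum_\ell\ell_1^p\,\ell_j\,\ell^{-1}\psi M_\ell=0 .
\]
A derivative has no residues, so all $\psi M_\ell=0$. Then $c$ has entries in $L^p$, and $(*)$ gives $\psi=0$.
\end{proof}

Condition $(*)$ is automatic if the images of the $M_\ell$ span $B$.

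\section{Proof of Theorem \ref{main}(a)}
Call an interior vertex {\em singular} if $n(v)=2$. Such a vertex has valence four, and no two are adjacent. Form a graph $\Gamma$ by deleting the singular vertices and joining each opposite pair of their neighbors. A cocycle satisfies the defining condition on the new edges as well.

Let $E_j=\bigoplus_v(S/\langle V\rangle)_j$, summed over the nonsingular interior vertices. For $G\in E_j$ and an edge $\tau=vw$ of $\Gamma$, put
\[
\varepsilon_\tau(G)=G_v(\ell_\tau)-G_w(\ell_\tau),
\]
with $G_v=0$ on the boundary. Over $\R$, the map $\varepsilon=(\varepsilon_\tau)$ is injective on $E_2$. For an element of its kernel extends across the singular vertices to a cocycle of type $(1,2)$, which is trivial by hypothesis. Each $G_v$ is then a binary quadratic with three zeros, so it vanishes. Thus $\varepsilon$ is injective on $E_2$ over $\K$ too.

Let $E_j'$ be the space obtained from $E_j$ by raising everything to the $p$th power. Its summands are the degree $jp$ parts of $\K[X_1^p,X_2^p,X_3^p]/\langle V^p\rangle$, and $\varepsilon$ is injective on $E_2'$. For a subspace $A\subseteq E_1'$ and a line $\ell$, let $A_\ell$ be the image of $A$ under $(\varepsilon_\tau)_{\tau\subseteq\ell}$.

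\begin{lem}\label{32}
For every subspace $A\subseteq E'_1$ we have $\sum_\ell\dim A_\ell\ge\frac32\dim A$.
\end{lem}
\begin{proof}
Put $A^+=\sum X_i^pA\subseteq E_2'$. Since $\varepsilon_\tau(X^pG)=X(\ell_\tau)^p\varepsilon_\tau(G)$, the map $\varepsilon$ embeds $A^+$ in $\bigoplus A_\ell$. Order the vertices, and filter both spaces by the first nonzero component. The graded pieces of $A$ are spaces of binary linear forms. A piece of dimension one or two produces a piece of $A^+$ of dimension at least two or three, respectively.
\end{proof}

Take
\[
k=3p-2,\qquad r=p+\delta-1,\qquad \delta=\lfloor p/3\rfloor-2f_0,
\]
and let $F$ be a cocycle over $\K$. The ring $S$ is free over $\K[X_1^p,X_2^p,X_3^p]$ on the monomials with all exponents less than $p$. Accordingly write
\[
F_v=\sum_{\deg \omega=2p-2}\omega\,G_{v,\omega}+\sum_{\deg \omega=p-2}\omega\,G'_{v,\omega},
\]
where the coefficients have degrees $p$ and $2p$. By \eqref{iso}, the first sums define an element $g\in R_{p-1}\otimes E_1'$. Modulo $\fp$, the form $\ell_\tau^{[p]}(F_v-F_w)$ corresponds to $\varepsilon_\tau(g)$. Since $\ell^{[r+1]}=\ell^\delta\ell^{[p]}/\delta!$, we obtain $\ell_\tau^\delta\varepsilon_\tau(g)=0$ in $\bar R$. Hence $\ell_\tau^{p-\delta}$ divides $\varepsilon_\tau(g)$.

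Suppose $g\ne0$. Let $A$ be the span of its coefficients, of dimension $a\le2f_0$. As $\deg g<p$, there are $a$ partial derivatives of $g$, of orders less than $a$, with nonzero determinant. This determinant has degree at most $a(p-1)$. It is divisible by $\ell^{(p-\delta-a)\dim A_\ell}$ for every line $\ell$. Lemma~\ref{32} now gives
\[
p-1\ge\tfrac32(p-\delta-a)\ge p,
\]
which is absurd.

So $g=0$, and the first sum in $F_v$ is $V^p$ times a form of degree $2p-2$. It is therefore killed by $\ell_\tau^{[2p]}$ whenever $v\in\tau$. Since $2p>r$,
\[
0=\ell_\tau^{[2p]}(F_v-F_w)=\sum_\omega\omega\,\varepsilon_\tau(G'_\omega).
\]
Thus each $G'_\omega$ vanishes in $E_2'$, and $V^p$ divides $F_v$ at every vertex of $\Gamma$. By \eqref{both}, $F$ is trivial along every edge of $\Gamma$. An edge at a singular vertex has the same ideal as the edge of $\Gamma$ containing it, so $F$ is trivial on $\Delta$.

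We have shown that $H^r_k=0$ for $r=\frac43p+O(1)$ and $k=3p-2$, for every large prime $p$. The ratio of consecutive primes tends to one, so Lemma~\ref{dual} gives $\mu(\Delta)\le\frac94$. \qed

\section{Proof of Theorem \ref{main}(b)}
We first remove the interior vertices of valence three, working over $\R$ with $k>9r/4$. Let $v$ be one. Suppose that a cocycle $F$ is trivial on the triangulation obtained by deleting $v$, and put $a=\lceil k-3r/2\rceil$. If $j<a$, then $3(k-r-j)>k-j$. Every interior vertex has at least three slopes, so $W^a\mid F_w$ for the three neighbors $w$ of $v$. Suppose that the order $j$ of $F_v$ along $V$ is less than $a$. Then $F_v/V^j$ modulo $V$ is a nonzero binary form of degree $k-j$, with three zeros of order at least $\min(a,k-r-j)$. This is impossible, since $3a>k$. So $V^a\mid F_v$, and $F$ is trivial by \eqref{both}.

We may therefore assume that all interior valences are at least four. Set
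\[
\eta=10^{-5},\qquad r=p-1,\qquad s=\lfloor(\tfrac12+\eta)p\rfloor,\qquad k=3p-3-s .
\]
As in \S3, it suffices to show that for large $p$ all cocycles of type $(r,k)$ over $\K$ are trivial. We show first that their entries lie in $\fp$, and then that this forces triviality. Implied constants depend only on $\Delta$.

\subsection*{A planar count}
Orient the interior edges. A continuous piecewise linear function $\phi$ changes across $\tau$ by $c_\tau(\phi)\ell_\tau$, and we call the functional $c_\tau$ the {\em crease} of $\tau$. The following lemma is over $\R$.

\begin{lem}\label{planar}
Partition the vertices into classes that induce connected subgraphs, with the whole boundary in one class. Suppose the other classes consist of $n_1$ singletons and $n_2$ larger sets. Let $b$ be the rank of the creases of the edges joining different classes. Then $b\ge n_1+2n_2$.

Call an edge {\em light} if it joins two singletons of valence at most $15$. If $b-n_1\le10^{-4}b$, then the creases of the light edges have rank at least $b/50$.
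\end{lem}
\begin{proof}
Let $\Phi$ be the space of piecewise linear functions, modulo affine ones, with no crease between different classes. If $\Delta$ has $n$ vertices, then $\dim\Phi=n-3-b$. Prescribed creases come from a function exactly when the changes sum to zero around each interior vertex. Hence $\Phi=\bigoplus\Phi_c$, where $\Phi_c$ has creases only within the class $c$. If $|c|\le2$, then $\Phi_c=0$.

Let $|c|\ge3$. A function in $\Phi_c$ is affine on each face of the plane graph induced on $c$, and each face has three noncollinear vertices. So the function is determined by its values on $c$. Along a face with $\lambda$ distinct vertices, choose $\lfloor\lambda/4\rfloor$ disjoint groups of four, consecutive in order of first appearance. Each group has an affine dependence, which involves at least three vertices and constrains the function.

The incidence graph of any set of these dependences with their vertices is planar and bipartite. By Euler's formula, some vertex occurs in at least one and at most five of them. Keep one of those, discard the rest of those, and repeat. This shows that at least a fifth of the dependences are linearly independent. If $T$ is their total number over all classes, we get
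\[
b\ge n_1+2n_2+T/5 .
\]

{\em Mark} a vertex of a nonsingleton class if it lies on a face of that class having at least four vertices. Also mark the vertices on the outer face of each of the $n_2$ larger interior classes. The number of marked vertices is
\[
M\le7T+3n_2\le35(b-n_1)\le0.0035\,b .
\]
Label each vertex by the innermost $3$-cycle that strictly encloses it and lies within one class, using a blank label if there is none. A neighbor $u$ of a singleton $v$ is either a corner of the label of $v$, or has the same label as $v$. In the second case $u$ is a singleton or is marked. Otherwise the face of its class containing $v$ would be a smaller enclosing $3$-cycle.

Apply Euler's formula to the singletons and marked vertices with a given label, together with the corners of that label. Summing over labels, the valences of the singletons add up to at most $6(n_1+M)$. All of them are at least four. So the number $M'$ of singletons of valence greater than $15$ satisfies $M'\le n_1/6+M/2$.

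Fix a label. Suppose it is carried by $i>0$ singletons of valence at most $15$ that lie on no light edge, and by $y$ vertices counted by $M+M'$. Each of the former has at least four neighbors among the latter and the three corners. Hence $y\ge1$, and bipartite planarity gives $4i\le2(i+y+3)-4$. Thus $i\le2y$. The number of singletons on light edges is therefore at least
\[
n_1-M'-2(M+M')\ge n_1/2-7M/2\ge0.48\,b,
\]
so there are at least $0.24\,b$ light edges.

The crease of an edge involves only the values at the four vertices of its two triangles. For a light edge it does involve both endpoints, because no two interior edges are collinear. A planar graph has fewer than three times as many edges as vertices. So in any nonempty set of light edges, some endpoint is involved in at most $11$ of the creases. Selecting as before gives rank at least $0.24\,b/11\ge b/50$.
\end{proof}

\subsection*{Cocycles modulo Frobenius powers}
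Let $A$ be the space of $\K$-valued functions on the vertices that vanish on the boundary. Let $\phi_u$ be the hat function of the vertex $u$. For an oriented interior edge $\tau=vw$, put
\[
\kappa_\tau=\big(c_\tau(\phi_u)^p\big)_u,\qquad M_{\ell_\tau}g=(g_v-g_w)\kappa_\tau .
\]
The changes of $\phi_u$ around an interior vertex sum to zero, so this is a system. Every set of the $\kappa_\tau$ has the same rank as the corresponding real creases. A cocycle satisfies
\[
\sum_\tau\kappa_\tau\,\ell_\tau^{[p]}(F_v-F_w)=0 .
\]
By \eqref{iso}, its class modulo $\fp$ is a solution of degree $s$. Hence the next result shows that all $F_v$ lie in $\fp$.

\begin{prop}\label{top}
For large $p$, this system has no nonzero solution of degree $s$.
\end{prop}
\begin{proof}
Let $g$ be one. Partition the vertices into the components of the graph of edges with $g_v=g_w$, and define $n_1,n_2,b$ as in Lemma~\ref{planar}. Restrict the system to the space $A_0\subseteq A$ of functions constant on the classes. Then $\dim A_0=n_1+n_2\le b$. Each line carries only one edge, so the images of the $M_\ell$ span a space $B_0$ of dimension $b$. We estimate the dimension $N$ of the space of solutions of degree $p-1$ in two ways.

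Choose general coordinates. In particular, the line $x_3=0$ misses the intersections of the edge lines, and $x_3$ divides no nonzero difference $g_v-g_w$. Setting $x_3=0$ gives a binary system.

{\em Upper bound.} Take a nonzero binary solution of degree $d<p$. Let its coefficients span a space of dimension $a'$, whose images span a space of dimension $b'$. Lemma~\ref{planar}, applied to the partition defined by this solution, gives $a'\le b'$. Lemma~\ref{W} then gives $d\ge p/2-O(1)$. The binary solutions form a free module of rank $\dim A_0+b\le2b$. So in degree $j$ they have dimension at most $2b\max(j-p/2,0)+O(1)$. For a ternary solution of degree $p-1$, the coefficient of the lowest power of $x_3$ in its $g$-component gives a binary solution. Summing over $j<p$ yields
\begin{equation}\label{up}
N\le bp^2/4+O(p).
\end{equation}

{\em Solutions derived from $g$.} Apply Lemma~\ref{W} to $g$ modulo $x_3$, and lift the iterates to three variables. We obtain $\rho$ solutions of degree $s+O(1)$, whose pairs $(g,h_1)$ are independent modulo $x_3$, with
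\[
bp/s-o(1)\le\rho\le n_1+n_2+b .
\]
For large $p$ this gives $n_1+n_2\ge(1-4\eta)b$. Combined with $n_1+2n_2\le b$, it gives $b-n_1\le8\eta b$. By Lemma~\ref{planar}, the $\kappa_\tau$ of the light edges span a space of dimension $\rho'\ge b/50$.

{\em Solutions supported at one vertex.} Let $w$ be a singleton of valence at most $15$. The functions supported at $w$ give a binary system in two general linear forms $x,y$ vanishing at $w$. Its target $B_w$ is spanned by the $\kappa_\tau$ with $w\in\tau$. These satisfy two linear relations, so $1\le b_w\le13$, where $b_w=\dim B_w$.

In degree $d<p$ there are $d+1$ unknowns and $b_w(p-1-d)$ equations. So there is a nonzero solution of degree $d=\lfloor b_wp/(b_w+1)\rfloor$. For large $p$, Lemma~\ref{W} then yields the full number $b_w+1$ of independent solutions, all of degree at most $13p/14+O(1)$. Their span over $\K(x,y)$ therefore contains the solutions with $g=0$ obtained by multiplying the Koszul relation on $x^p,y^p$ by any vector of $B_w$.

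Regard these as ternary solutions, and restrict to $x_3=0$. This identifies $\K(x,y)$ with $L$. At the general point $z$ of that line, the Koszul relation has as its vector $(h_1,h_2,h_3)$ the $p$th powers of the coefficients of the line $wz$. If $\tau=vw$ is light, then $\kappa_\tau\in B_v\cap B_w$, and the equations of the lines $vz$ and $wz$ have $x_3$ in their span. Thus the $L$-span of the restricted solutions contains
\[
(g,h_1,h_2,h_3)=(0,0,0,\kappa_\tau)\qquad\mbox{for every light edge }\tau .
\]
These vectors span a space of dimension $\rho'$, which meets the span of the $\rho$ earlier solutions only in zero.

{\em Lower bound.} We can therefore add $\rho'$ of the one-vertex solutions to the earlier $\rho$, and obtain a family that is independent over $R$. Counting its multiples of degree $p-1$ gives
\[
2N\ge\rho(p-s)^2+\rho'(p/14)^2-O(p).
\]
Compare this with \eqref{up}, and use $(\frac12-\eta)^2/(\frac12+\eta)\ge\frac12-3\eta$. The result is
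\[
\frac12-3\eta+\frac1{50\cdot14^2}\le\frac12+o(1),
\]
which is false for large $p$.
\end{proof}

\subsection*{Cocycles inside the Frobenius ideal}
Write $k=2p+t$, so that $t=(\frac12-\eta)p+O(1)$. The device of attaching a polynomial to each triangle, and tracking powers of vertex forms in the differences, is used in degree $3r+1$ by Wu--Deng \cite{wd}.

\begin{prop}\label{bottom}
For large $p$, a cocycle with all $F_v\in\fp$ is trivial.
\end{prop}
\begin{proof}
On a triangle $\sigma=uvw$, use the basis $U,V,W$. A monomial divisible by $U^p$ has the same coefficient in $F_v$ and $F_w$, and similarly for $V^p$ and $W^p$. Every monomial that occurs is divisible by one of these three powers. Let $K_\sigma$ be the form with these common coefficients. Then
\[
F_v-K_\sigma=V^pD_{v,\sigma},
\]
where $D_{v,\sigma}\in S_{p+t}$ has degree less than $p$ in each of $U$ and $W$. If $\sigma$ and $\sigma'$ share the edge $\tau=vw$, it follows that $K_\sigma-K_{\sigma'}=V^pW^pe_\tau$ with $e_\tau\in S_t$.

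A triangle on a boundary edge has $K_\sigma=0$. Moreover $D_{v,\sigma}=0$ forces $D_{v,\sigma'}=W^pe_\tau$ to vanish. So $e_\tau=0$ on every edge meeting the boundary. If all $e_\tau$ vanish, then all $K_\sigma$ vanish and $F$ is trivial. Suppose that some $e_\tau\ne0$.

{\em Relations at a vertex.} Let $v$ be interior, with neighbors $w_1,\dots,w_n$ in cyclic order and edge forms $l_1,\dots,l_n$. Let $D_i$ belong to the triangle $vw_iw_{i+1}$. Choosing the signs of the $e_i$ suitably, we have
\[
D_i-D_{i-1}=W_i^pe_i,\qquad l_i^{[p]}D_i=l_{i+1}^{[p]}D_i=0 .
\]
Thus $\sum W_i^pe_i=0$. Applying $\ell^{[p]}$ gives
\begin{equation}\label{dep}
\sum_i W_i(\ell)^pe_i=0\qquad\mbox{for all }\ell\in R_1 .
\end{equation}

Take the linear dependence $\sum_{j=i-1}^{i+1}c_jl_j=0$, and put $\Xi_i=\sum(c_jl_j)^{[p]}$. This operator lies in $\bar R_p$, so it kills $W^pS_t$ for every linear form $W$. Hence it takes the same value on all the $D_j$. Evaluating it on $D_{i-1}$ shows that $\Xi_iD_0$ is a nonzero constant times $e_i$.

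Let $y_i\in R_1$ equal $1$ at $v$ and $0$ at $w_i,w_{i+1}$. Then $y_i-y_{i-1}$ is a multiple of $l_i$, and $\Theta=\sum(y_i-y_{i-1})^{[p]}$ lies in $\bar R_p$. Sum the equations $(y_i-y_{i-1})^{[p]}D_i=0$, and use $W_j(y_{j-1})=0$ and \eqref{dep}. This gives
\[
\Theta D_0=-\sum_jW_j(y_n-y_{j-1})^pe_j=0 .
\]
The coefficient of $l_i^{[p]}$ in $\Theta$ is nonzero unless $w_{i-1},w_i,w_{i+1}$ are collinear. In that case $w_i$ is a boundary vertex, so $e_i=0$. At least three of the coefficients are nonzero.

{\em Two inequalities.} Call $v$ {\em active} if some $e_i\ne0$. Let $\alpha_v$ be the largest exponent such that $V^{\alpha_v}$ divides all the $e_i$, and put $d=t-\alpha_v$. Complete $V$ to a general basis of $S_1$. Let $\bar e_i$ and $\bar D$ be the binary coefficients of $V^{\alpha_v}$ in $e_i$ and $D_0$. Call the $i$th edge {\em leading} if $\bar e_i\ne0$. By \eqref{dep}, at least three edges are leading.

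Under the binary form of \eqref{iso}, $\bar D$ corresponds to a form $g\neq0$ of degree $p-2-d$. In $\bar R$ we have $\Theta g=0$, and $\Xi_ig=0$ exactly when the $i$th edge is not leading. If there is such an edge, we can choose it so that $\Theta$ and $\Xi_i$ have independent coefficient vectors. Indeed, $\Xi_i$ involves exactly three of the $n\ge4$ lines, and a line missing from $\Theta$ belongs to a nonleading edge. Lemma~\ref{W} with $a=1$ and $b=2$ then gives $3(p-d)\ge2p-O(1)$. That is,
\begin{equation}\label{start}
\alpha_v\ge\alpha^*-O(1),\qquad\mbox{where }\alpha^*=t-p/3 .
\end{equation}

Now take any set $I$ of leading edges. For $i\in I$, the form $\bar e_i$ is divisible by $W_i^{\alpha_{w_i}}$ modulo $V$. So $l_i^{\beta_i}\Xi_ig=0$ in $\bar R$, where $\beta_i=d-\alpha_{w_i}+1$. Thus $g$ solves the system with rows $\Theta$ and $\Xi_i$, $i\in I$, with denominators $1$ and $l_i^{\beta_i}$.

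We check $(*)$. The $i$th entry of $h_1$ really has a pole at $l_i$, since $\Xi_ig\neq0$ in $\bar R$. If $\psi$ involves this entry, then $\psi(h_1)/g$ has a pole of order between $1$ and $\beta_i+\deg g<p$. So it is not a $p$th power. If $\psi\neq0$ involves only the row $\Theta$, then some $\psi M_\ell\ne0$. Lemma~\ref{W} therefore gives $(|I|+2)(p-d)+\sum\beta_i\ge(|I|+1)p-O(1)$. Equivalently,
\begin{equation}\label{grow}
2\alpha_v\ge\sum_{i\in I}\alpha_{w_i}-\gamma-O(1),\qquad\mbox{where }\gamma=p-2t .
\end{equation}

{\em Propagation.} Note that $\alpha^*=(\frac16-\eta)p+O(1)$ and $\gamma=2\eta p+O(1)$. Call an active vertex {\em bad} if all its edges are leading and $\alpha_v<\alpha^*$. Every other active vertex satisfies \eqref{start}, and every neighbor of a bad vertex is active.

Suppose there is a bad vertex. Walk through adjacent triangles from a boundary edge toward it. We meet a triangle $uvu'$ in which only $v$ is bad. Let $uvw$ be the other triangle on $uv$. Inequality \eqref{grow} at $v$, with the neighbors $u,u'$, gives $\alpha_v\ge\alpha^*-\gamma/2-O(1)$. Next, $\alpha_w\ge\alpha^*-\gamma-O(1)$. This follows from \eqref{grow} at $w$ with the neighbors $u,v$ if $w$ is bad, and from \eqref{start} otherwise. Using all of $u,u',w$ at $v$ now gives
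\[
2\alpha_v\ge3\alpha^*-2\gamma-O(1)>2\alpha^*,
\]
a contradiction.

So \eqref{start} holds at all active vertices. At an active vertex with $\alpha_v$ minimal, apply \eqref{grow} to three leading edges. This gives $\alpha_v\le\gamma+O(1)$, which contradicts \eqref{start}.
\end{proof}

Propositions \ref{top} and \ref{bottom} show that $H^{p-1}_{3p-3-s}=0$ for all large primes $p$. By Lemma~\ref{dual}, $\mu(\Delta)\le\frac52-\eta$. \qed

\medskip
\noindent{\bf Remarks and Open Questions}: The computations in \cite{ssy} suggest that the complex studied there has slope exactly $\frac94$. By Theorem~\ref{main}(a), any complex of larger slope must already violate \eqref{P} for $C^1$ quadratics. The hypothesis of (a) is often visible without computation. It holds if the interior vertices can be ordered so that each has edges of three different slopes to earlier or boundary vertices, since $\varepsilon$ is then injective on $E_2$ by induction. The arguments above leave three questions open.
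\begin{enumerate}
\item Is $\mu(\Delta)\le\frac52$ for every triangulation?
\item Is $\mu(\Delta)=2$ under either hypothesis of Theorem~\ref{main}?
\item Can the range of $r$ in Theorem~\ref{main} be made independent of $\Delta$?
\end{enumerate}

\end{document}
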